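\documentclass[aip,reprint,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tI}{\widetilde{\mathcal{I}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Rf}[1]{Ref.~\onlinecite{#1}}

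\begin{document}

\title{\Large Measuring processes from Cholesky factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Okamura and Ozawa that a
completely positive (CP) instrument on a $\sigma$-finite von Neumann algebra is
realized by a measuring process if and only if it has the normal extension
property (NEP). The proof rests on one lemma, the Cholesky factorization of a
positive matrix of normal functionals. The lemma produces an isometry that
implements the instrument, and an explicit reflection turns this isometry into a
measuring interaction. All five equivalent conditions of the original theorem are
obtained, for arbitrary Hilbert spaces and arbitrary outcome spaces, without
Stinespring's theorem or the structure theory of normal representations.
\end{abstract}

\maketitle

\section{Introduction}
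\label{se:introduction}

This paper aims to put the representation theorem for instruments on von Neumann
algebras on an elementary footing. A quantum measurement has two standard
descriptions. The dynamical one, which goes back to von Neumann \cite{vN32},
couples the system to a probe and reads a meter on the probe. The statistical one,
due to Davies and Lewis \cite{DL70}, records only the outcome probabilities and
the state changes, in the form of an instrument. Ozawa \cite{Oza84} proved that,
for the algebra $\cB(\cH)$ of all bounded operators on a Hilbert space, the
instruments arising from measuring processes are exactly the completely positive
(CP) ones.

For a general von Neumann algebra $\cM$ on $\cH$, complete positivity is not
enough. Okamura and Ozawa \cite{OO16} found the missing condition, the normal
extension property (NEP): the instrument $\cI$ must come from a normal CP map on
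$\cM\ootimes L^\infty(S,\cI)$, where $S$ is the outcome space. Their main theorem
(\Rf{OO16}, Theorems 3.4 and 3.6) states that the NEP is equivalent to
extendability to $\cB(\cH)$ and to realizability by a measuring process, which can
be chosen faithful. It underlies their theory of local measurements and later work
on the Heisenberg picture \cite{Oka15}, and the NEP has recently been used to
compose instruments \cite{BLRW26}.

The proof in \Rf{OO16}, the only proof of the full theorem known to us, passes
through a chain of auxiliary representations. Stinespring's theorem \cite{Sti55}
and the structure theorem for normal *-homomorphisms first extend the instrument
to $\cB(\cH)$. The total operation of the extension is dilated by a second use of
both theorems. A Radon-Nikodym lemma for CP-map-valued measures then recovers the
outcomes, a third Stinespring dilation produces the meter, and a comparison of
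dimensions yields the interaction.

Here we construct no auxiliary representation. We look directly for an isometry
$V:\cH\to\cH\otimes L^2\otimes\cL$ such that
$\cI(M,\De)=V^*(M\otimes\chi_\De\otimes1)V$, so that the meter is fixed from the
start and is evidently faithful. To find $V$ is to find the images of the basis
vectors of $\cH$, that is, a family of vectors with a prescribed Gram matrix whose
entries are normal functionals. We choose these vectors one at a time, as in the
Cholesky factorization of a scalar matrix. Each step needs only the Riesz lemma
and the fact that a normal state has a density operator. The same lemma applies
whether we start from the NEP or from an extension to $\cB(\cH)$. The interaction
is then given by the formula $U=1-(V-W)(V-W)^*$, where $W$ attaches the initial
vector of the probe.

The ingredients have the following antecedents. Dilating a CP map by factorizing
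the matrix of its values on matrix units is Choi's method \cite{Cho75}.
Chiribella, D'Ariano, and Perinotti \cite{CDP09} applied it to instruments in
finite dimensions, and Dahya \cite{Dah26} used Cholesky decompositions of Choi
matrices to construct explicit dilations of CP maps. For $\cB(\cH)$ with $\cH$
separable, the above form of an instrument is known from the work of Holevo
\cite{Hol98} and Pellonp\"a\"a \cite{Pel12}. Our vectors $v_{ai}$ correspond to
the structure vectors of \Rf{Pel12}, Theorem 2, which are there extracted from a
dilation already known to exist. The operator $U$ is a Householder reflection
\cite{Hou58}, and it is known that one extra dimension of the probe permits a
unitary extension (see \Rf{PT15}). The statement of our lemma could also be
deduced from the Stinespring construction and the structure theorem. What we add
is its direct proof, for any von Neumann algebra and any index set, and the
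reduction of the whole theorem to it.

Section \ref{se:preliminaries} lists the textbook facts that we use. In section
\ref{se:factorization}, we prove the factorization lemma. In section
\ref{se:realization}, we recall the definitions of \Rf{OO16}, prove the theorem,
and recover Ozawa's theorem for $\cB(\cH)$.

\section{Preliminaries}
\label{se:preliminaries}

Inner products are linear in the second variable, and a linear map is called
normal if it is ultraweakly continuous. We write $\cN_*$ for the space of normal
functionals on a von Neumann algebra $\cN$. Every CP map $\Phi:\cN\to\cB(\cH)$
satisfies
\begin{equation}\label{eq:CP}
\sum_{i,j}\ip{\xi_i}{\Phi(A_i^*A_j)\xi_j}\ge0
\end{equation}
for finite families $A_i\in\cN$ and $\xi_i\in\cH$, since the operator matrix
$(A_i^*A_j)$ is positive. The existence of density operators is used in the
following form.

\begin{theorem}[\protect{\Rf{KR86}, Theorem 7.1.12}]\label{th:density}
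Let $\cN$ be a von Neumann algebra on a Hilbert space $\cG$. For every positive
$\om\in\cN_*$, there is a vector $w\in\cG\otimes\ell^2(\N)$ such that
$\om(A)=\ip{w}{(A\otimes1)w}$ for all $A\in\cN$.
\end{theorem}

Let $(S,\cF,\mu)$ be a probability space. The von Neumann algebra
$L^\infty=L^\infty(S,\mu)$ acts on $L^2=L^2(S,\mu)$ by multiplication. By the
scalar Radon-Nikodym theorem, integration against a complex measure that vanishes
on $\mu$-null sets is a normal functional on $L^\infty$. Simple functions are norm
dense in $L^\infty$. Hence, for a von Neumann algebra $\cM$ on $\cH$, the span of
the operators $M\otimes\chi_\De$ with $M\in\cM$ and $\De\in\cF$ is norm dense in
$\cM\otimes_{\min}L^\infty$ and ultraweakly dense in the von Neumann algebra
$\cM\ootimes L^\infty$ on $\cH\otimes L^2$.

\section{Positive Matrices of Normal Functionals and Their Factorization}
\label{se:factorization}

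Let $\cN$ be a von Neumann algebra on a Hilbert space $\cG$, and let $J$ be any
set.

\begin{definition}[Positive matrices]
A matrix $(\om_{xy})_{x,y\in J}$ with entries in $\cN_*$ is said to be positive if
\begin{equation}\label{eq:positive}
\sum_{x,y}\om_{xy}(A_x^*A_y)\ge0
\end{equation}
for every finitely supported family $(A_x)_{x\in J}$ in $\cN$.
\end{definition}

\begin{lemma}[Cholesky factorization]\label{le:Cholesky}
Let $\cL=\ell^2(J\times\N)$. For every positive matrix $(\om_{xy})_{x,y\in J}$,
there are vectors $v_x\in\cG\otimes\cL$ such that
\begin{equation}\label{eq:Gram}
\om_{xy}(A)=\ip{v_x}{(A\otimes1)v_y}
\end{equation}
for all $x,y\in J$ and $A\in\cN$.
\end{lemma}

\begin{proof}
Write $Av$ for $(A\otimes1)v$, and $\cG\otimes\cL=\bigoplus_{x\in J}\cG_x$, where
each $\cG_x$ is a copy of $\cG\otimes\ell^2(\N)$. Well-order $J$. A positive
sesquilinear form is Hermitian, so $\om_{yx}(A^*)=\overline{\om_{xy}(A)}$, and it
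suffices to obtain Eq.~\eqref{eq:Gram} for $y\le x$. We choose
$v_x\in\bigoplus_{y\le x}\cG_y$ by recursion on $x$.

Suppose that the $v_y$ with $y<x$ have been chosen. Let $\cR$ be the closure of
the space of finite sums $r=\sum_{y<x}A_yv_y$ with $A_y\in\cN$, so that
$\cR=\{0\}$ at the first step. Then $\cR$ is invariant under $\cN$ and orthogonal
to $\cG_x$. Inequality \eqref{eq:positive} with $A_x=B$ reads
\begin{equation}\label{eq:Schur}
\om_{xx}(B^*B)+2\,\mathrm{Re}\sum_{y<x}\om_{xy}(B^*A_y)+\|r\|^2\ge0.
\end{equation}
Letting $B$ run through the scalars, we get
$|\sum_{y<x}\om_{xy}(A_y)|^2\le\om_{xx}(1)\|r\|^2$. Thus
$r\mapsto\sum_{y<x}\om_{xy}(A_y)$ is a well-defined bounded linear functional, and
the Riesz lemma gives $u\in\cR$ such that
\[
\om_{xy}(A)=\ip{u}{Av_y},\qquad y<x,\ A\in\cN.
\]
The middle term of \eqref{eq:Schur} is therefore $2\,\mathrm{Re}\ip{Bu}{r}$, and
by continuity the inequality holds for all $r\in\cR$. Taking $r=-Bu$ gives
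$\om_{xx}(B^*B)\ge\|Bu\|^2$. Hence the normal functional
$A\mapsto\om_{xx}(A)-\ip{u}{Au}$ is positive, and Theorem \ref{th:density} gives
$w\in\cG_x$ such that
\[
\om_{xx}(A)=\ip{u}{Au}+\ip{w}{Aw},\qquad A\in\cN.
\]
Since $\cR$ and $\cG_x$ are orthogonal invariant subspaces, $v_x=u+w$ satisfies
Eq.~\eqref{eq:Gram} for all $y\le x$.
\end{proof}

\section{Realization of CP Instruments with the NEP}
\label{se:realization}

Fix a $\sigma$-finite von Neumann algebra $\cM$ on a Hilbert space $\cH$, a
faithful normal state $\varphi$ on $\cM$, and a measurable space $(S,\cF)$. We
describe instruments by their action on observables.

\begin{definition}[CP instruments \cite{DL70,Oza84}]
A CP instrument for $(\cM,S)$ is a map $\cI:\cM\times\cF\to\cM$ with the following
properties.

(i) $\cI(\cdot,\De)$ is a normal CP map for each $\De\in\cF$.

(ii) $\cI(M,\cdot)$ is ultraweakly countably additive for each $M\in\cM$.

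(iii) $\cI(1,S)=1$.

\noindent
CP instruments for $(\cB(\cH),S)$ are defined in the same way, whatever the
dimension of $\cH$.
\end{definition}

Given a CP instrument $\cI$ for $(\cM,S)$, let $\mu(\De)=\varphi(\cI(1,\De))$.
This is a probability measure. Since $\varphi$ is faithful and a positive map
vanishing at $1$ is zero, $\mu(\De)=0$ if and only if $\cI(\cdot,\De)=0$. Thus
$L^\infty(S,\mu)$ is the algebra $L^\infty(S,\cI)$ of \Rf{OO16}. From now on
$L^\infty$ and $L^2$ refer to this measure.

\begin{definition}[Normal extension property \cite{OO16}]
A CP instrument $\cI$ for $(\cM,S)$ has the NEP if some unital normal CP map
$\Psi:\cM\ootimes L^\infty\to\cB(\cH)$ satisfies
\begin{equation}\label{eq:NEP}
\Psi(M\otimes\chi_\De)=\cI(M,\De),\qquad M\in\cM,\ \De\in\cF.
\end{equation}
It has the unique normal extension property (UNEP) if there is exactly one such
map.
\end{definition}

In \Rf{OO16}, $\Psi$ is required to extend the CP map on
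$\cM\otimes_{\min}L^\infty$ that takes the values \eqref{eq:NEP}. By norm density
this is the same requirement, and we shall not need that intermediate map.

\begin{definition}[Measuring processes \cite{Oza84,OO16}]
Let $\M=(\cK,\sigma,U,E)$, where $\cK$ is a Hilbert space, $\sigma$ is a normal
state on $\cB(\cK)$, $U$ is a unitary on $\cH\otimes\cK$, and
$E:\cF\to\cB(\cK)$ is a spectral measure. Put
\begin{equation}\label{eq:process}
\cI_\M(X,\De)=(\id\otimes\sigma)[U^*(X\otimes E(\De))U],
\qquad X\in\cB(\cH),\ \De\in\cF,
\end{equation}
where $\id\otimes\sigma$ is the normal CP map sending $X\otimes Y$ to
$\sigma(Y)X$. We call $\M$ a measuring process for $(\cM,S)$ if $\cI_\M$ maps
$\cM\times\cF$ into $\cM$, and we then say that $\M$ realizes the restriction
$\cI$ of $\cI_\M$ to $\cM\times\cF$. It is faithful if $\chi_\De\mapsto E(\De)$
extends to a faithful normal representation of $L^\infty(S,\cI)$.
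\end{definition}

The map \eqref{eq:process} is the composite of $(X,\De)\mapsto X\otimes E(\De)$
with a unital normal CP map. Hence $\cI_\M$ is a CP instrument for $(\cB(\cH),S)$,
and a measuring process for $(\cM,S)$ realizes a CP instrument for $(\cM,S)$.

Conditions (i)--(v) below are those of \Rf{OO16}. We add condition (vi), through
which all the implications pass.

\begin{theorem}[\protect{Okamura-Ozawa, \Rf{OO16}, Theorem 3.4}]\label{th:main}
Let $\cI$ be a CP instrument for $(\cM,S)$. Each of the following conditions
implies the others.

(i) $\cI$ has the NEP.

(ii) $\cI$ has the UNEP.

(iii) $\cI$ is the restriction of a CP instrument $\tI$ for $(\cB(\cH),S)$.

(iv) $\cI$ is realized by a faithful measuring process for $(\cM,S)$.

(v) $\cI$ is realized by a measuring process for $(\cM,S)$.

(vi) There are a Hilbert space $\cL$ and an isometry
$V:\cH\to\cH\otimes L^2\otimes\cL$ such that
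\begin{equation}\label{eq:V}
\cI(M,\De)=V^*(M\otimes\chi_\De\otimes1)V,\qquad M\in\cM,\ \De\in\cF.
\end{equation}
\end{theorem}

\begin{proof}
We prove the two cycles (i)$\Rightarrow$(vi)$\Rightarrow$(ii)$\Rightarrow$(i) and
(iii)$\Rightarrow$(vi)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(iii). The
implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(v) are trivial, and for
(v)$\Rightarrow$(iii) we take $\tI=\cI_\M$. Fix an orthonormal basis $\{e_a\}$ of
$\cH$, and let $e_{ij}=|e_i\rangle\langle e_j|$.

(i)$\Rightarrow$(vi) The normal functionals $\om_{ab}(A)=\ip{e_a}{\Psi(A)e_b}$ on
$\cM\ootimes L^\infty$ form a positive matrix by \eqref{eq:CP}. Lemma
\ref{le:Cholesky} gives $v_a\in\cH\otimes L^2\otimes\cL$ such that
\[
\ip{e_a}{\Psi(A)e_b}=\ip{v_a}{(A\otimes1)v_b}.
\]
The case $A=1$ shows that the $v_a$ are orthonormal, so $Ve_a=v_a$ defines an
isometry. The case $A=M\otimes\chi_\De$ is Eq.~\eqref{eq:V}.

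(vi)$\Rightarrow$(ii) The unital normal CP map $\Psi(A)=V^*(A\otimes1)V$ satisfies
Eq.~\eqref{eq:NEP}. It is unique because the span of the operators
$M\otimes\chi_\De$ is ultraweakly dense.

(iii)$\Rightarrow$(vi) If $\mu(\De)=0$, then $\tI(1,\De)=\cI(1,\De)=0$, and so
$\tI(\cdot,\De)=0$. Hence the complex measures
\begin{equation}\label{eq:Choi}
\De\mapsto\ip{e_a}{\tI(e_{ij},\De)e_b}
\end{equation}
define normal functionals $\om_{ai,bj}$ on $L^\infty$. They form a positive
matrix, indexed by the pairs $(a,i)$. Indeed, it suffices to check
\eqref{eq:positive} for simple functions $A_{ai}$ and hence, by passing to a common
partition of $S$, for $A_{ai}=c_{ai}\chi_\De$ with $c_{ai}\in\mathbb{C}$. The sum
is then
\[
\sum_{i,j}\ip{\xi_i}{\tI(e_{ij},\De)\xi_j},\qquad \xi_i=\sum_a c_{ai}e_a,
\]
which is nonnegative by \eqref{eq:CP}, since $e_{ij}=e_{ki}^*e_{kj}$ for any fixed
$k$. Let $v_{ai}\in L^2\otimes\cL$ be the vectors given by Lemma
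\ref{le:Cholesky}. By normality,
$\sum_i\|v_{ai}\|^2=\sum_i\ip{e_a}{\tI(e_{ii},S)e_a}=1$, so we may put
$v_a=\sum_ie_i\otimes v_{ai}$. The relation
\[
\ip{e_a}{\tI(X,\De)e_b}=\ip{v_a}{(X\otimes\chi_\De\otimes1)v_b}
\]
holds for $X=e_{ij}$ by Eq.~\eqref{eq:Gram}, and thus for all $X\in\cB(\cH)$, as
both sides are normal in $X$. The case $X=1$, $\De=S$ shows that $Ve_a=v_a$
defines an isometry, and the case $X\in\cM$ is Eq.~\eqref{eq:V}.

(vi)$\Rightarrow$(iv) Let $\cK=L^2\otimes(\cL\oplus\mathbb{C})$ and
$E(\De)=\chi_\De\otimes1$, and regard $V$ as an isometry into $\cH\otimes\cK$.
Choose a unit vector $\Omega\in L^2\otimes(0\oplus\mathbb{C})$, let $\sigma$ be
its vector state, and define $W\xi=\xi\otimes\Omega$ for $\xi\in\cH$. Then
$(\id\otimes\sigma)[Y]=W^*YW$ for all $Y\in\cB(\cH\otimes\cK)$. The isometries $V$
and $W$ have orthogonal ranges, so $D=V-W$ satisfies $D^*D=2$ and $D^*W=-1$. It
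follows that the self-adjoint operator
\begin{equation}\label{eq:U}
U=1-DD^*
\end{equation}
satisfies $U^2=1$ and $UW=W+D=V$. Thus $U$ is unitary and
\[
(\id\otimes\sigma)[U^*(M\otimes E(\De))U]=V^*(M\otimes\chi_\De\otimes1)V=\cI(M,\De)
\]
for all $M\in\cM$ and $\De\in\cF$. The measuring process $(\cK,\sigma,U,E)$ is
faithful because $f\mapsto f\otimes1$ is a faithful normal representation of
$L^\infty$ on $\cK$.
\end{proof}

\begin{remark}
The proof uses only that $\mu$ is a probability measure with the same null sets as
$\cI$, and the triple $(\cK,\sigma,E)$ obtained from
(i)$\Rightarrow$(vi)$\Rightarrow$(iv) depends only on $\mu$ and the basis of
$\cH$. Thus one probe, one pure state, and one meter serve for all CP instruments
with the NEP that have these null sets. Only the reflection $U$ varies. If $\cH$
is separable and $\cF$ is countably generated, then $\cK$ is separable, and
ordinary induction suffices in Lemma \ref{le:Cholesky}.
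\end{remark}

\begin{remark}
The same proof gives (iii)$\Leftrightarrow$(v) when $\cM$ is not $\sigma$-finite.
Put $\mu_b(\De)=\ip{e_b}{\cI(1,\De)e_b}$. Replace $L^2$ by
$\bigoplus_bL^2(S,\mu_b)$, with $\chi_\De$ acting by multiplication on every
summand, and replace $L^\infty$ by the von Neumann algebra that these projections
generate. By the Schwarz inequality for the form \eqref{eq:CP}, the measure
\eqref{eq:Choi} vanishes on $\mu_b$-null sets. It therefore equals
$\ip{g}{\chi_\De h}$ for some $g,h\in L^2(S,\mu_b)$, and we set
$\om_{ai,bj}(A)=\ip{g}{Ah}$. Inequality \eqref{eq:positive} passes from simple
functions to the generated algebra by strong density, and the rest is unchanged.
For $\cM=\cB(\cH)$, condition (iii) is automatic, so we recover Ozawa's theorem
(\Rf{Oza84}, Theorem 5.1) for every Hilbert space.
\end{remark}

It remains to express Theorem \ref{th:main} as a classification of measuring
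processes.

\begin{definition}[Statistical equivalence \cite{Oza84,OO16}]
Measuring processes for $(\cM,S)$ are statistically equivalent if they realize the
same CP instrument for $(\cM,S)$.
\end{definition}

\begin{theorem}[\protect{Okamura-Ozawa, \Rf{OO16}, Theorem 3.6}]
The map $\M\mapsto\cI_\M|_{\cM\times\cF}$ induces a bijection from the statistical
equivalence classes of measuring processes for $(\cM,S)$ onto the CP instruments
for $(\cM,S)$ with the NEP.
\end{theorem}

\begin{proof}
The induced map is well defined and injective by the definition of statistical
equivalence. Its range is the set of CP instruments with the NEP by the
equivalence of (i) and (v) in Theorem \ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vN32}
J. von Neumann, \emph{Mathematische Grundlagen der Quantenmechanik}
(Springer, Berlin, 1932).

\bibitem{DL70}
E. B. Davies and J. T. Lewis, ``An operational approach to quantum probability,''
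Commun. Math. Phys. \textbf{17}, 239 (1970).

\bibitem{Oza84}
M. Ozawa, ``Quantum measuring processes of continuous observables,''
J. Math. Phys. \textbf{25}, 79 (1984).

\bibitem{OO16}
K. Okamura and M. Ozawa, ``Measurement theory in local quantum physics,''
J. Math. Phys. \textbf{57}, 015209 (2016); arXiv:1501.00239.

\bibitem{Oka15}
K. Okamura, ``Measuring processes and the Heisenberg picture,'' arXiv:1511.09228.

\bibitem{BLRW26}
R. I. Booth, D. Leichtle, A. Rice, and K. Worrall, ``Composing quantum
instruments,'' arXiv:2606.28291.

\bibitem{Sti55}
W. F. Stinespring, ``Positive functions on C*-algebras,''
Proc. Amer. Math. Soc. \textbf{6}, 211 (1955).

\bibitem{Cho75}
M.-D. Choi, ``Completely positive linear maps on complex matrices,''
Linear Algebra Appl. \textbf{10}, 285 (1975).

\bibitem{CDP09}
G. Chiribella, G. M. D'Ariano, and P. Perinotti, ``Realization schemes for quantum
instruments in finite dimensions,'' J. Math. Phys. \textbf{50}, 042101 (2009);
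arXiv:0810.3211.

\bibitem{Dah26}
R. Dahya, ``The Choi-Cholesky algorithm for completely positive maps,''
arXiv:2603.19444.

\bibitem{Hol98}
A. S. Holevo, ``Radon-Nikodym derivatives of quantum instruments,''
J. Math. Phys. \textbf{39}, 1373 (1998).

\bibitem{Pel12}
J.-P. Pellonp\"a\"a, ``Completely positive maps on modules, instruments,
extremality problems, and applications to physics,'' arXiv:1202.5905.

\bibitem{Hou58}
A. S. Householder, ``Unitary triangularization of a nonsymmetric matrix,''
J. ACM \textbf{5}, 339 (1958).

\bibitem{PT15}
J.-P. Pellonp\"a\"a and M. Tukiainen, ``Minimal normal measurement models of
quantum instruments,'' arXiv:1509.08886.

\bibitem{KR86}
R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator
Algebras}, Vol.~II (Academic Press, Orlando, 1986).

\end{thebibliography}

\end{document}
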